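\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Contractibility of the set of hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
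The hypercyclic operators on a complex separable Hilbert space form a
nowhere dense set in the operator norm. Chan and Sanders proved that this
set is connected in the strong operator topology. They also joined any two
hypercyclic unilateral weighted shifts by a norm continuous path with
common hypercyclic vectors. We consider the problem of joining two
arbitrary hypercyclic operators.

We prove that, in the norm topology, the set of hypercyclic operators is an
absolute retract. In particular it is contractible and locally
contractible. The same holds for the sets of weakly mixing, mixing, chaotic
and frequently hypercyclic operators. Any two hypercyclic operators are the
ends of a path which has a dense $G_\delta$ set of common hypercyclic
vectors, and whose other members are mixing, chaotic and frequently
hypercyclic. Finally, we observe that contractibility fails on some Banach
spaces.
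\end{abstract}

\maketitle

\section{Introduction}

A bounded operator on a separable Banach space $Y$ is \emph{hypercyclic} if
some vector has a dense orbit, and such a vector is called hypercyclic too.
Let $HC(Y)$ be the set of these operators. Throughout, $H$ is a complex
separable Hilbert space of infinite dimension, and sets of operators carry
the norm topology unless we say otherwise.

The set $HC(H)$ is nowhere dense \cite{Wu}. Herrero \cite{Her} described
its closure in spectral terms. This description says little about paths
inside $HC(H)$, since arbitrarily small perturbations destroy
hypercyclicity.

Paths of hypercyclic operators have been studied together with their common
hypercyclic vectors, beginning with the multiples of the backward shift
\cite{AG,CoSa}. Chan and Sanders \cite{CS1} showed that any two hypercyclic
unilateral weighted backward shifts are joined by a path of such shifts
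having a dense $G_\delta$ set of common hypercyclic vectors. They also
treated bilateral shifts, and found a path of hypercyclic shifts with no
common hypercyclic vector. In \cite{CS2,CS3} they constructed paths of
hypercyclic operators which are dense in the strong operator topology, and
deduced that $HC(Y)$ is connected in that topology. The paths of \cite{CS3}
stay in one similarity orbit, so the spectrum and the Fredholm index are
constant along them. These results leave the general case open.

\medskip
\noindent{\bf Question.} Can any two hypercyclic operators be joined by a
norm continuous path of hypercyclic operators? Can the path be chosen to
have a dense $G_\delta$ set of common hypercyclic vectors?
\medskip

We answer both parts affirmatively on $H$, and we determine the homotopy
type of $HC(H)$. To our knowledge, even the norm connectedness of $HC(H)$
had not been established. For comparison, the transitive maps of an
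interval form a contractible space \cite{KMS}.

Let us fix the terminology. An operator $T$ is \emph{weakly mixing} if
$T\oplus T$ is hypercyclic. It is \emph{mixing} if, for all nonempty open
sets $U,V$, we have $T^nU\cap V\ne\emptyset$ for all large $n$. It is
\emph{chaotic} if it is hypercyclic and has dense periodic points. It is
\emph{frequently hypercyclic} if some orbit visits each nonempty open set
at a set of times of positive lower density.

For $A\in B(H)$ put $m(A)=\inf_{\|x\|=1}\|Ax\|$ and
$m_e(A)=\min\sigma_e(|A|)$, where $\sigma_e$ is the essential spectrum.
Both functions are $1$-Lipschitz, and $m_e(A)>0$ exactly when $A$ has
closed range and finite dimensional kernel. For $t>0$ we write
\begin{align*}
\sigma_a(T)&=\{z:m(T-z)=0\}, & \Omega(T,t)&=\{z:m(T-z)<t\},\\
\sigma_{le}(T)&=\{z:m_e(T-z)=0\}, & \Omega_e(T,t)&=\{z:m_e(T-z)<t\},\\
\sigma_r(T)&=\{z:T-z\text{ is not onto}\}, &
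P(T)&=\sigma(T)\setminus\sigma_r(T).
\end{align*}
The set $\sigma_r(T)$ is compact and nonempty, and
$\sigma_e(T)\subseteq\sigma_{le}(T)\cup\sigma_r(T)$. Surjective operators
form an open set, on which the projection $I-A^*(AA^*)^{-1}A$ onto $\Ker A$
is continuous. Hence $\{(T,z):z\in P(T)\}$ is open. Also, on a path of
surjective operators either all members are invertible or none is. By
taking adjoints, the same holds for a path of operators bounded below.

We denote by $\D$ the open unit disc, by $uv^*$ the operator
$\langle\,\cdot\,,v\rangle u$, and by $A^{(\infty)}$ the direct sum of
countably many copies of $A$. The closed unit ball of $\R^d$ is $\Ball^d$;
thus $\Ball^0$ is a point and $\partial\Ball^0=\emptyset$. A space is
\emph{weakly contractible} if, for every $d\ge0$, each continuous map from
$\partial\Ball^d$ into it extends continuously to $\Ball^d$.

\begin{definition}
$\cE(H)$ is the set of all $T\in B(H)$ such that
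\begin{enumerate}
\item[(E1)] $\sigma_r(T)\subseteq\sigma_{le}(T)$;
\item[(E2)] every component of $\sigma(T)$ meets $\partial\D$.
\end{enumerate}
\end{definition}

\begin{definition}
$\cS(H)$ is the set of all $T\in B(H)$ such that the spaces
$\Ker(T-\lambda)$, $\lambda\in\Lambda$, span a dense subspace whenever
$\Lambda\subseteq\C$ and $\partial\D\subseteq\overline\Lambda$.
\end{definition}

If $T$ is hypercyclic, then every $T-z$ has dense range, which gives (E1),
and (E2) is a theorem of Kitai; see \cite[Chapter 1]{BM}. If $T\in\cS(H)$,
we may take for $\Lambda$ the disc $\D$, its exterior, the roots of unity,
or any subset of $\partial\D$ of full Lebesgue measure. The first three
choices show that $T$ is mixing and chaotic, by the Godefroy--Shapiro
criterion \cite{GS,BM}. The last shows that $T$ is frequently hypercyclic,
by the theorem of Bayart and Grivaux on perfectly spanning eigenvectors
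\cite{BG}. So all five dynamical classes above lie between $\cS(H)$ and
$\cE(H)$.

The results are as follows. Section 2 deals with approximation depending on
parameters.

\medskip
{\bf I.} A continuous family in $\cE(H)$, indexed by an open subset of
$\R^d$, can be approximated within any positive continuous error by a
continuous family in $\cS(H)$ (Theorem \ref{approx}).
\medskip

Section 3 contains the main theorem.

\medskip
{\bf II.} Let $A$ be a closed subset of a metric space $X$. Every
continuous map $A\to\cE(H)$ has a continuous extension to $X$ which sends
$X\setminus A$ into $\cS(H)$ (Theorem \ref{main}).

\medskip
{\bf III.} The sets of hypercyclic, weakly mixing, mixing, chaotic and
frequently hypercyclic operators on $H$ are absolute retracts. They are
contractible and locally contractible (Corollary \ref{AR}).
\medskip

In Section 4 we add common hypercyclic vectors and complete the answer to
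the Question. We also show that III does not hold on every Banach space.

\medskip
{\bf IV.} Any $T_0,T_1\in HC(H)$ are joined by a path $(T_s)$ which has a
dense $G_\delta$ set of common hypercyclic vectors and satisfies
$T_s\in\cS(H)$ for $0<s<1$ (Theorem \ref{path}).
\medskip

As in \cite{Her}, hypercyclicity will come from holomorphic families of
eigenvectors, of the kind studied by Cowen and Douglas \cite{CD}. The
difficulty is to produce them continuously, although the spectral picture
of an operator is discontinuous. We do so by an explicit formula, followed
by a perturbation of rank one.

\section{Approximation of continuous families}

We begin with three lemmas needed for Theorem \ref{approx}. Let
$G\subseteq\C$ be open. Call a family $(E(z))_{z\in G}$ of linear subspaces
of a Hilbert space \emph{analytic} if each point of $G$ has a neighbourhood
$V$ with the following property: there is a set of holomorphic vector
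functions on $V$ whose values at each $z\in V$ are exactly the vectors of
$E(z)$.

For example, $\Ker(M-z)$ is analytic on $\C\setminus\sigma_r(M)$. Indeed,
if $Q$ is a right inverse of $M-\zeta$, then
\begin{equation}\label{rightinv}
Q(z)=Q\bigl(I-(z-\zeta)Q\bigr)^{-1}
\end{equation}
is a right inverse of $M-z$ near $\zeta$, and we use the functions
$v-Q(z)(M-z)v$.

\begin{lemma}\label{cont}
Let $(E(z))$ be analytic on a connected open set $G$, and let $\varphi$ be
a bounded linear functional. Then $\{z\in G:\varphi|_{E(z)}=0\}$ either
equals $G$ or has no accumulation point in $G$.
\end{lemma}

\begin{proof}
By the identity theorem, the set contains a disc about each of its
accumulation points in $G$. So these points form an open and closed subset
of $G$.
\end{proof}

Let $\cA\subseteq B(H)$ be a separable unital $C^*$-algebra containing the
compact operators. By a \emph{Calkin representation} of $\cA$ we mean a
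unital representation $\rho$, of infinite multiplicity on a separable space
$L$, whose kernel is the ideal of compact operators. Such representations
exist, and they satisfy $\sigma(\rho(A))=\sigma_e(A)$ and
$m(\rho(A))=m_e(A)$. In particular,
\begin{equation}\label{calkin}
\sigma(\rho(T))=\sigma_a(\rho(T))=\sigma_{le}(T)
\qquad(T\in\cA\cap\cE(H)).
\end{equation}

Voiculescu's theorem \cite{Voi} states that if $\rho'$ is a unital
representation of $\cA$ on a separable space and vanishes on the compact
operators, then there is a unitary $W$ such that $AW-W(A\oplus\rho'(A))$ is
compact for all $A\in\cA$. The following continuous version is known (see
\cite{DE}); we include the short proof.

\begin{lemma}\label{voi}
Let $\rho$ be a Calkin representation of $\cA$ on $L$. There is a norm
continuous family of unitaries $U_s:H\to H\oplus L^{(\infty)}$, $s\ge1$,
such that
\[
\lim_{s\to\infty}\|U_sAU_s^*-A\oplus\rho(A)^{(\infty)}\|=0
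\qquad(A\in\cA).
\]
\end{lemma}

\begin{proof}
Apply Voiculescu's theorem to the sum of countably many copies of
$\rho^{(\infty)}$, and let $V_n:L^{(\infty)}\to H$ be the restriction of
$W$ to the $n$th copy. These isometries have orthogonal ranges, and
$\|AV_n-V_n\rho(A)^{(\infty)}\|\to0$ by compactness. The isometries
$V_{n+\theta}=\sqrt{1-\theta}\,V_n+\sqrt\theta\,V_{n+1}$, $0\le\theta\le1$,
have the same limiting property. Choose isometries $Y_1,Y_2$ commuting with
$\rho^{(\infty)}(\cA)$ such that $Y_1Y_1^*+Y_2Y_2^*=I$, and put
\[
U_sh=\bigl((I-V_sV_s^*)h+V_sY_1^*V_s^*h,\ Y_2^*V_s^*h\bigr).
\]
Then $U_s$ is unitary. Since $\cA$ is self-adjoint, both $V_s$ and $V_s^*$
intertwine asymptotically, and hence so does $U_s$.
\end{proof}

Next we attach an operator $S(T,R,t)$ to any $T\in B(H)$, $R\in B(L)$ and
$t>0$. Fix a countable dense set of unit vectors of $L$. A \emph{label} is
a triple $e=(f,\lambda,r)$ with $f$ in this set, $\lambda\in\Q+i\Q$ and
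$r\in\Q\cap(0,\frac12)$. Fix a sequence $e_j=(f_j,\lambda_j,r_j)$, $j\ge1$,
in which every label occurs infinitely often. Put
\[
H_0=H,\quad H_j=L\otimes\ell^2(H)\ \ (j\ge1),\quad
K_j=\bigoplus_{i=0}^jH_i,\quad K=\bigoplus_{i=0}^\infty H_i,
\]
and let $K_{\rm fin}=\bigcup_jK_j$. We identify $K$ with
$H\oplus L^{(\infty)}$, so that $\bigoplus_{j\ge1}R\otimes I$ becomes
$R^{(\infty)}$. Fix unitaries $W_j:H\to K_{j-1}$. Define $C_j\in B(K)$ to
be zero on $H_j^\perp$, and on $H_j$ by
\[
C_j\bigl(u\otimes(\xi_0,\xi_1,\dots)\bigr)=\langle u,f_j\rangle W_j\xi_0 .
\]

Let $B$ be the backward shift on $\ell^2(H)$. For $u\in L$ and $c>0$, let
$[u]_c$ be the nearest point to $u$ in the closed ball of radius $c$ about
$0$. Define
\begin{gather*}
A_j=\Bigl(R-\bigl[(R-\lambda_j)f_j\bigr]_{(1-2r_j)t}\,f_j^*\Bigr)\otimes I
+r_jt\,(f_jf_j^*)\otimes B\ \in B(H_j),\\
S(T,R,t)=\Bigl(T\oplus\bigoplus_{j\ge1}A_j\Bigr)+t\sum_{j\ge1}2^{-j}C_j
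\ \in B(K).
\end{gather*}
Since $\|[u]_c-[u']_{c'}\|\le\|u-u'\|+|c-c'|$, the operator $S=S(T,R,t)$ is
a Lipschitz function of $(T,R,t)$. It leaves each $K_j$ invariant, and
\begin{equation}\label{size}
\|A_j-R\otimes I\|\le(1-r_j)t<t,\qquad \|S-T\oplus R^{(\infty)}\|\le2t.
\end{equation}

Call the label $e=(f,\lambda,r)$ \emph{active} if
$\|(R-\lambda)f\|<(1-2r)t$, and put $\Delta_e=\{z:|z-\lambda|<rt\}$. If
$e_j$ is active, then $A_j(f_j\otimes\xi)=f_j\otimes(\lambda_j+r_jtB)\xi$.
In this case, for $z\in\Delta_{e_j}$ and $v\in K_{j-1}$, set
\[
Q_j(z)v=2^jt^{-1}f_j\otimes(w,\omega w,\omega^2w,\dots),\qquad
w=W_j^*v,\quad\omega=\frac{z-\lambda_j}{r_jt}.
\]
This vector is holomorphic in $z$ and satisfies
\begin{equation}\label{solve}
(S-z)Q_j(z)v=v .
\end{equation}
Write $N(z)=\Ker(S-z)\cap K_{\rm fin}$. By \eqref{solve},
\begin{equation}\label{fields}
g_{j,v}(z)=v-Q_j(z)(S-z)v\in N(z)
\qquad(z\in\Delta_{e_j},\ v\in K_{j-1}).
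\end{equation}

\begin{lemma}\label{span}
Suppose that $\Omega=\Omega(R,t)$ contains $\sigma_r(T)\cup\sigma(R)$.
\begin{enumerate}
\item $\Omega$ is the union of the discs $\Delta_e$ with $e$ active.
\item If $e$ is active and $z\in\Delta_e$, then
$N(z)=\{g_{j,v}(z):e_j=e,\ v\in K_{j-1}\}$. Thus $(N(z))$ is analytic on
$\Omega$.
\item The spaces $N(z)$, $z\in\Omega$, span a dense subspace of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e$ is active and $z\in\Delta_e$, then $\|(R-z)f\|<t$. Conversely,
given $z\in\Omega$, choose $f$ and $r$ with $\|(R-z)f\|<(1-3r)t$, and then
$\lambda$ with $|z-\lambda|<rt$.

(2) A vector $v\in N(z)$ lies in $K_{j-1}$ for some $j$ with $e_j=e$, and
then $g_{j,v}(z)=v$.

(3) Let $M_j=S|_{K_j}$. If $z\notin\Omega$, then $T-z$ is onto and
$\|(R-z)^{-1}\|\le1/t$. By \eqref{size}, every $A_i-z$ is then invertible.
As $M_j$ is upper triangular, we get $\sigma_r(M_j)\subseteq\Omega$.

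Let $\varphi$ be a bounded functional vanishing on $N(z)$ for all
$z\in\Omega$. Each component of $\C\setminus\sigma_r(M_j)$ has a boundary
point in $\sigma_r(M_j)$, so it meets $\Omega$. By Lemma \ref{cont},
$\varphi$ vanishes on $\Ker(M_j-z)$ for all $z\notin\sigma_r(M_j)$. Hence
$\varphi$ vanishes on $N(z)$ for every $z\in\C$.

Fix $v\in K_j$. Near every point of $\C$, the equation $(S-z)u=v$ has a
holomorphic solution $u(z)\in K_{\rm fin}$: use \eqref{solve} at points of
$\Omega$, and \eqref{rightinv} for $M_j$ at the other points. Two solutions
differ by an element of $N(z)$, so the functions $\varphi(u(z))$ define one
entire function. For large $|z|$ it equals
\[
\varphi\bigl((M_j-z)^{-1}v\bigr)=-\varphi(v)z^{-1}+O(|z|^{-2}).
\]
Liouville's theorem gives $\varphi(v)=0$. Thus $\varphi=0$.
\end{proof}

The eigenvectors of $S$ span, but some components of $\Omega$ may miss the
unit circle. This can prevent $S$ from being hypercyclic.

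\begin{example}
Let $T$ be twice the backward shift of multiplicity one, $R=\rho(T)$ and
$t<\frac12$. Then $R$ is twice a unitary. By \eqref{size}, the operator
induced by $S$ on $K/H_0$ is bounded below by $2-2t>1$. So $S$ is not
hypercyclic, although $T$ is.
\end{example}

In the next proof we use the eigenvectors of $T$ over $P(T)$ to link such
components to the circle.

\begin{theorem}\label{approx}
Let $X\subseteq\R^d$ be open, where $d\ge0$. Let $x\mapsto T_x\in\cE(H)$
and $\varepsilon:X\to(0,\infty)$ be continuous. Then there is a continuous
map $x\mapsto T'_x\in\cS(H)$ with $\|T'_x-T_x\|<\varepsilon(x)$ for all
$x\in X$.
\end{theorem}

\begin{proof}
Choose $\cA$ containing all $T_x$, and a Calkin representation $\rho$. Put
\begin{gather*}
t_x=\varepsilon(x)/4,\qquad R_x=\rho(T_x),\qquad S_x=S(T_x,R_x,t_x),\\
\Omega_x=\Omega(R_x,t_x),\qquad P_x=P(T_x).
\end{gather*}
By (E1) and \eqref{calkin},
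$\sigma_r(T_x)\subseteq\sigma(R_x)\subseteq\Omega_x$. So Lemma \ref{span}
applies to $S_x$, and $\sigma(T_x)\subseteq\Omega_x\cup P_x$.

\smallskip
\emph{First step: linking points.} Call the components of $\Omega_x$
\emph{regions of the first kind}, and those of $P_x$ \emph{regions of the
second kind}. A set which is both is counted as two regions. A finite set
$J\subseteq\Omega_x\cap P_x$ defines a graph whose vertices are the
regions: each $\zeta\in J$ joins the two regions containing it. We say that
$J$ is \emph{linking at $x$} if every region of the first kind is connected
in this graph to a region meeting $\partial\D$.

\smallskip
\emph{Claim 1. For each $x$ there is a finite set $J\subseteq\Q+i\Q$ which
is linking at all points near $x$.}

Every region of the first kind meets $\sigma(R_x)$. Otherwise the resolvent
of $R_x$ would be holomorphic near the closure of this bounded region, with
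norm greater than $1/t_x$ inside and at most $1/t_x$ on the boundary. This
contradicts the maximum principle. Hence there are finitely many regions of
the first kind, and each meets $\sigma(T_x)$. By (E2), each lies in a
component of $\Omega_x\cup P_x$ which meets $\partial\D$. So it is joined
by a finite chain of overlapping regions to a region meeting $\partial\D$.
Choosing a point of $\Q+i\Q$ in each overlap, we get a set $J$ linking at
$x$.

In each region $G$ occurring in these chains choose a compact connected set
containing $J\cap G$, and containing a point of $\partial\D$ if $G$ has
one. For $G$ of the first kind, let it also contain a neighbourhood of the
compact set $G\cap\sigma(R_x)$. If $x'$ is near $x$, each chosen set lies
in a region of the same kind at $x'$, and those of the first kind cover
$\sigma(R_{x'})$. Every component of $\Omega_{x'}$ meets $\sigma(R_{x'})$,
so it contains one of the latter sets. Hence $J$ is linking at $x'$, and
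the claim is proved.

\smallskip
For each $\zeta\in J$, choose a label $e$ active at $x$ with
$\zeta\in\Delta_e$. Choose an open disc $D$ about $\zeta$ with
$\overline D\subseteq\Delta_e\cap P_x$, and eigenvectors of $T_x$ for $d+1$
distinct points of $D$. These choices persist near $x$; the eigenvectors
are continued by orthogonal projection onto the kernels.

Now pass to a locally finite refinement, and repeat each of its members
once for each point of the corresponding set $J$. We obtain a countable,
locally finite family of open sets $O_\alpha$ with compact closures in $X$,
points $\zeta_\alpha\in\Q+i\Q$, open discs $D_\alpha$ about $\zeta_\alpha$
and labels $e(\alpha)$, such that:
\begin{enumerate}
\item[(a)] for each $x\in X$, the set $\{\zeta_\alpha:x\in O_\alpha\}$ is
linking at $x$;
\item[(b)] at each $x\in\overline{O_\alpha}$, the label $e(\alpha)$ is
active and $D_\alpha\subseteq\Delta_{e(\alpha)}\cap P_x$;
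\item[(c)] for $x\in\overline{O_\alpha}$ there are linearly independent
eigenvectors $k_{\alpha,0}(x),\dots,k_{\alpha,d}(x)$ of $T_x$, continuous
in $x$, with eigenvalues in $D_\alpha$.
\end{enumerate}

\smallskip
\emph{Second step: a perturbation of rank one.}

\smallskip
\emph{Claim 2. There is a continuous map $b:X\to H$ such that, for every
$\alpha$, the map
$h_\alpha(x)=(\langle b(x),k_{\alpha,l}(x)\rangle)_{l=0}^d\in\C^{d+1}$ has
no zero on $\overline{O_\alpha}$.}

Give $C(X,H)$ the topology of uniform convergence on compact sets. By
Baire's theorem it suffices to show that the condition for one $\alpha$,
which is clearly open, is dense. Approximate $h_\alpha$ uniformly on
$\overline{O_\alpha}$ by a polynomial map $\R^d\to\C^{d+1}$. Its range has
measure zero, so a small translate $h'$ of it has no zero. The Gram matrix
of the vectors in (c) has a continuous inverse. Thus a small continuous
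correction of $b$ on $\overline{O_\alpha}$ replaces $h_\alpha$ by $h'$.
This correction extends to $X$ with the same bound \cite{Dug}, which proves
the claim.

\smallskip
For each $\alpha$, list as $g_{\alpha,n}(x,z)$, $n\ge1$, the functions
\eqref{fields} for $S_x$ in which $e_j=e(\alpha)$ and $v$ runs through a
fixed countable dense subset of $K_{j-1}$. They are continuous on
$\overline{O_\alpha}\times D_\alpha$ and holomorphic in $z$. By Lemma
\ref{span}(2), their values are dense in
$N_x(z)=\Ker(S_x-z)\cap K_{\rm fin}$. Put
\[
w_{\alpha,m,n}(x,z)=\langle g_{\alpha,m}(x,z),b(x)\rangle g_{\alpha,n}(x,z)
-\langle g_{\alpha,n}(x,z),b(x)\rangle g_{\alpha,m}(x,z).
\]
This vector lies in $N_x(z)$ and is orthogonal to $b(x)$.

Choose points $\mu_{\alpha,i}\in D_\alpha$, $i\ge1$, outside $\Q+i\Q$ and
distinct for distinct pairs $(\alpha,i)$, with
$\mu_{\alpha,i}\to\zeta_\alpha$ as $i\to\infty$. Let $(m_i,n_i)$ run
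through each pair of positive integers infinitely often. Let
$\chi_\alpha\ge0$ be continuous on $X$ and positive exactly on $O_\alpha$.
Define
\[
y_{\alpha,i}(x)=c_{\alpha,i}\,\frac{t_x\,\chi_\alpha(x)}{1+\|b(x)\|}\,
w_{\alpha,m_i,n_i}(x,\mu_{\alpha,i}),
\]
with value zero off $O_\alpha$. Here the constants $c_{\alpha,i}>0$ are so
small that
\[
\sum_{\alpha,i}c_{\alpha,i}\sup_{x\in O_\alpha}\chi_\alpha(x)
\|w_{\alpha,m_i,n_i}(x,\mu_{\alpha,i})\|\le1 .
\]
Then $a(x)=\sum_{\alpha,i}y_{\alpha,i}(x)$ is continuous. So is
$S'_x=S_x+a(x)b(x)^*$, and
\begin{equation}\label{3t}
\|S'_x-T_x\oplus R_x^{(\infty)}\|\le3t_x .
\end{equation}

\smallskip
\emph{Third step: $S'_x\in\cS(K)$.} Fix $x$, drop it from the notation, and
keep only the finitely many $\alpha$ with $x\in O_\alpha$. The points
$\mu_{\alpha,i}$ and $\zeta_\alpha$ form a countable compact set $\Gamma$,
in which each $\mu_{\alpha,i}$ is isolated. The function
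\[
q(z)=\sum_{\alpha,i}\frac{y_{\alpha,i}}{z-\mu_{\alpha,i}}
\]
is holomorphic off $\Gamma$ and has residue $y_{\alpha,i}$ at
$\mu_{\alpha,i}$. It satisfies $(S-z)q(z)=-a$ and
$\langle q(z),b\rangle=0$. Therefore
\begin{equation}\label{neweig}
y+\langle y,b\rangle q(z)\in\Ker(S'-z)
\qquad(z\notin\Gamma,\ y\in N(z)).
\end{equation}

Let $\partial\D\subseteq\overline\Lambda$, and let $\varphi$ be a bounded
functional vanishing on $\Ker(S'-\lambda)$ for all $\lambda\in\Lambda$. We
must show that $\varphi=0$. For a region $G$ and $z\in G$, put
$E_G(z)=N(z)$ if $G$ is of the first kind, and
$E_G(z)=\Ker(T-z)\subseteq N(z)$ otherwise. Call $G$ \emph{null} if
\begin{equation}\label{null}
\varphi(y)+\langle y,b\rangle\varphi(q(z))=0
\quad\text{for all }y\in E_G(z)
\end{equation}
holds at every $z\in G\setminus\Gamma$. We make three observations.

(i) \emph{If \eqref{null} holds on a set with an accumulation point in
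$G\setminus\Gamma$, then $G$ is null.} Indeed, $G\setminus\Gamma$ is open
and connected, and the spaces
$\{y+\langle y,b\rangle q(z):y\in E_G(z)\}$ form an analytic family on it.
So Lemma \ref{cont} applies. In particular, every region meeting
$\partial\D$ is null by \eqref{neweig}, because it contains a point of
$\partial\D\setminus\Gamma$, and $\Lambda$ accumulates there.

(ii) \emph{If $G$ is null, $\mu_{\alpha,i}\in G$ and
$b\not\perp E_G(\mu_{\alpha,i})$, then $\varphi(y_{\alpha,i})=0$.} Take a
holomorphic function $g(z)\in E_G(z)$ near $\mu_{\alpha,i}$ with
$\langle g(\mu_{\alpha,i}),b\rangle\ne0$. By \eqref{null},
$\varphi\circ q=-\varphi(g)/\langle g,b\rangle$ is bounded near
$\mu_{\alpha,i}$. So its residue there is zero.

(iii) \emph{Let $G_1$ and $G_2$ be the regions of the first and second kind
containing $\zeta_\alpha$. If one is null, so is the other.} Both contain
$D_\alpha$. If $G_1$ is null, then $G_2$ is null by (i). Suppose that $G_2$
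is null. By Claim 2 and Lemma \ref{cont}, the set
\[
\Xi=\{z\in G_2:b\perp\Ker(T-z)\}
\]
has no accumulation point in $G_2$. By (ii), $\varphi(y_{\alpha,i})=0$ for
all large $i$. So each function $\varphi(w_{\alpha,m,n}(z))$ vanishes on a
sequence of distinct points tending to $\zeta_\alpha$, and hence on
$D_\alpha$. By density,
\[
\langle k,b\rangle\varphi(y)=\langle y,b\rangle\varphi(k)
\qquad(z\in D_\alpha,\ y,k\in N(z)).
\]
For $z\in D_\alpha\setminus(\Gamma\cup\Xi)$, choose $k\in\Ker(T-z)$ with
$\langle k,b\rangle=1$. As $G_2$ is null, $\varphi(k)=-\varphi(q(z))$. The
last display now gives \eqref{null} for all $y\in N(z)$. By (i), $G_1$ is
null.

It follows from (a), (i) and (iii) that every region of the first kind is
null. Then $\varphi(y_{\alpha,i})=0$ for all $\alpha$ and $i$. For either
(ii) applies, or $b\perp N(\mu_{\alpha,i})$, and then $y_{\alpha,i}=0$ by
its definition. Hence $\varphi\circ q=0$. Now \eqref{null} says that
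$\varphi$ vanishes on $N(z)$ for all $z\in\Omega\setminus\Gamma$. Lemmas
\ref{cont} and \ref{span} give $\varphi=0$.

\smallskip
\emph{Fourth step: return to $H$.} Let $U_s$ be as in Lemma \ref{voi}. The
linear maps $A\mapsto U_sAU_s^*-A\oplus\rho(A)^{(\infty)}$ have norm at
most $2$. So each point of $X$ has a neighbourhood on which
\[
\|U_sT_xU_s^*-T_x\oplus R_x^{(\infty)}\|<t_x
\]
for all $s$ beyond a fixed threshold. Averaging the thresholds with a
partition of unity gives a continuous function $s(x)$ for which this
inequality holds everywhere. By \eqref{3t},
$T'_x=U_{s(x)}^*S'_xU_{s(x)}$ has the required properties.
\end{proof}

\begin{corollary}\label{ball}
Let $F:\Ball^d\to\cE(H)$ be continuous and $\delta>0$. There is a
continuous map $F'$, within $\delta$ of $F$, which equals $F$ on
$\partial\Ball^d$ and sends the rest of $\Ball^d$ into $\cS(H)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{approx} on the open ball with
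$\varepsilon(x)=\delta(1-|x|)$.
\end{proof}

\section{Contractibility}

By Corollary \ref{ball}, we may now look for homotopies in $\cE(H)$, where
only spectra have to be controlled. We shall split off a direct summand by
Lemma \ref{voi} and deform it. Deformations of scalar blocks, split off by
compact perturbations, were used in \cite{TSZH} to prove that the interior
of the set of Li--Yorke chaotic operators is arcwise connected. To preserve
(E1) and (E2), our summand will contain a whole path of operators at once.

Fix a dense sequence $(\theta_n)$ in $[0,1]$. For a continuous path
$\gamma:[0,1]\to B(L)$, put
$[\gamma]=\bigoplus_n\gamma(\theta_n)\in B(L^{(\infty)})$.

\begin{lemma}\label{sweep}
Suppose that
$\sigma(\gamma(\theta_*))\subseteq\bigcup_\theta\sigma_a(\gamma(\theta))$
for some $\theta_*\in[0,1]$. Then
\[
\sigma([\gamma])=\sigma_{le}([\gamma])=\bigcup_\theta\sigma(\gamma(\theta)),
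\]
and every component of this set meets $\sigma(\gamma(\theta_*))$.
\end{lemma}

\begin{proof}
Let $z\in\sigma_a(\gamma(\theta))$. Placing approximate eigenvectors in
distinct summands, with parameters tending to $\theta$, shows that
$z\in\sigma_{le}([\gamma])$. If $z$ lies in no $\sigma_a(\gamma(\theta))$,
then $\gamma(\theta)-z$ is a path of operators bounded below, and it is
invertible at $\theta_*$. So all its members are invertible, and their
inverses are uniformly bounded. This proves the equalities.

A component missing $\sigma(\gamma(\theta_*))$ lies in an open and closed
subset of $\sigma([\gamma])$ which also misses it. The Riesz idempotent of
$\gamma(\theta)$ for this subset is continuous in $\theta$ and zero at
$\theta_*$. Hence it is always zero. So the subset meets no
$\sigma(\gamma(\theta))$, a contradiction.
\end{proof}

To prove local contractibility, and to handle nonseparable parameter
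spaces, we need to control the size of the homotopies.

\begin{definition}\label{W}
Let $\cW$ be the set of pairs $(T,t)\in B(H)\times(0,\infty)$ for which
there is a compact set $\Sigma\subseteq\Omega_e(T,t)\cup P(T)$ such that
$\sigma(T)$ lies in the interior of $\Sigma$ and every component of
$\Sigma$ meets $\partial\D$.

For any $T$ and $t>0$, let $\cV(T,t)$ be the set of operators $S$ such that
\[
\|S-T\|<t\quad\text{and}\quad
\sigma_r\bigl((1-s)S+sT\bigr)\subseteq\Omega_e(T,t)\quad(0\le s\le1).
\]
\end{definition}

\begin{lemma}\label{open}
The sets $\cW$ and $\{(T,t,S):S\in\cV(T,t)\}$ are open. The function
$\tau(T)=\inf\{t:(T,t)\in\cW\}$ is finite and upper semicontinuous, and it
vanishes on $\cE(H)$. Moreover, $(T,t)\in\cW$ if and only if $t>\tau(T)$.
\end{lemma}

\begin{proof}
A set $\Sigma$ which works for $(T,t)$ also works for nearby pairs and for
larger $t$. If $t>2\|T\|+1$, we can take $\Sigma=\{z:|z|\le\|T\|+1\}$. If
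$T\in\cE(H)$, then for any $t>0$ we can take
$\Sigma=\{z:\dist(z,\sigma(T))\le\delta\}$ with $\delta$ small. This proves
the statements about $\cW$ and $\tau$.

Suppose that $(T_n,t_n,S_n)\to(T,t,S)$, that
$z_n\in\sigma_r((1-s_n)S_n+s_nT_n)$, and that $m_e(T_n-z_n)\ge t_n$. The
pairs $(s_n,z_n)$ are bounded, and any limit point of them shows that
$S\notin\cV(T,t)$. So the second set is open too.
\end{proof}

\begin{proposition}\label{fibre}
If $(T,t)\in\cW$, then $\cS(H)\cap\cV(T,t)$ is weakly contractible. In
particular, it is nonempty.
\end{proposition}

\begin{proof}
Let $y\mapsto T_y$ be a continuous map of $\partial\Ball^d$ into this set.
By Corollary \ref{ball} and the openness of $\cV(T,t)$, it is enough to
extend it to a map of $\Ball^d$ into $\cE(H)\cap\cV(T,t)$.

\smallskip
\emph{First step: two homotopies on $H\oplus L^{(\infty)}$.} Choose $\cA$
containing $T$ and all $T_y$, and a Calkin representation $\rho$. Put
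\[
R=\rho(T),\qquad\Omega=\Omega_e(T,t)=\Omega(R,t),\qquad
T_{y,s}=(1-s)T_y+sT .
\]
Let $\Sigma$ be as in Definition \ref{W}. Then
$\sigma_r(T)\subseteq\Sigma\setminus P(T)\subseteq\Omega$, and so
$\sigma(R)=\sigma_e(T)\subseteq\Omega$. Hence
\[
C=\bigl(\Sigma\setminus P(T)\bigr)\cup\sigma(R)\cup
\bigcup_{y\in\partial\Ball^d,\ 0\le s\le1}\sigma_r(T_{y,s})
\]
is a compact subset of $\Omega$. Choose $t'<t$, a dense sequence $(z_n)$ in
$C$, and unit vectors $u_n$ with $\|(R-z_n)u_n\|\le t'$. The operator
$R-(R-z_n)u_nu_n^*$ has the eigenvalue $z_n$. Since $R$ is unitarily
equivalent to $R^{(\infty)}$, the direct sum of these operators gives
$Z\in B(L)$ with
\[
\|Z-R\|\le t',\qquad C\subseteq\sigma_a(Z).
\]

Let $\gamma_y$ be the path which runs affinely from $\rho(T_y)$ to $R$ on
$[0,\frac12]$, and from $R$ to $Z$ on $[\frac12,1]$. For $0\le s\le1$
define
\begin{align*}
\Phi(y,s)&=T_y\oplus[\,\theta\mapsto\gamma_y(s\theta)\,],\\
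\Psi(y,s)&=T_{y,s}\oplus[\,\theta\mapsto\gamma_y(\max\{\theta,s/2\})\,].
\end{align*}
Both maps are norm continuous. We have
$\Phi(y,0)=T_y\oplus\rho(T_y)^{(\infty)}$ and $\Phi(y,1)=\Psi(y,0)$, and
the operator $\Psi(y,1)$ does not involve $y$. When $d=0$ we keep only this
last operator; the arguments below apply to it with $T$ in place of
$T_{y,s}$.

\smallskip
\emph{Second step: all values satisfy {\rm(E1)} and {\rm(E2)}.} Denote the
second summand by $M$. For $\Phi$, Lemma \ref{sweep} applies with
$\theta_*=0$, by \eqref{calkin}. Thus $\sigma(M)=\sigma_{le}(M)$, and every
component of $\sigma(M)$ meets $\sigma(T_y)$. Since $T_y\in\cE(H)$, both
conditions follow.

For $\Psi$, the lemma applies with $\theta_*=\frac12$, because
$\sigma(R)\subseteq C\subseteq\sigma_a(Z)$. Thus
\[
\sigma_r(T_{y,s})\subseteq C\subseteq\sigma(M)=\sigma_{le}(M),
\]
which gives (E1). If $z\notin C$, then $s\mapsto T_{y,s}-z$ is a path of
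surjective operators ending at $T-z$. So $\sigma(T_{y,s})$ and $\sigma(T)$
agree outside $C$, and
\[
\sigma(\Psi(y,s))=\sigma(T)\cup\sigma(M)\supseteq P(T)\cup C\supseteq\Sigma .
\]
Every component of $\sigma(M)$ meets $\sigma(R)$, and
$\sigma(R)\subseteq\sigma(T)\subseteq\Sigma$. Hence every component of
$\sigma(\Psi(y,s))$ contains a component of $\Sigma$. This gives (E2).

\smallskip
\emph{Third step: return to $H$.} Put $\widetilde T=T\oplus R^{(\infty)}$,
so that $\Omega_e(\widetilde T,t)=\Omega$. Every value of $\Phi$ and $\Psi$
has the form $T_{y,s}\oplus M$ with $\|T_{y,s}-T\|<t$ and
$\|M-R^{(\infty)}\|<t$. If $z\notin\Omega$, then $\|(R-z)^{-1}\|\le1/t$. So
$M'-z$ is invertible for every $M'$ on the segment from $M$ to
$R^{(\infty)}$. Since $C\subseteq\Omega$, all values lie in
$\cV(\widetilde T,t)$. They form a compact set. By Lemma \ref{open}, they
also lie in $\cV(T',t)$ for all $T'$ close to $\widetilde T$.

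Let $U_r$ be as in Lemma \ref{voi}. As $r\to\infty$, we have
$U_rTU_r^*\to\widetilde T$, and $U_r^*\Phi(y,0)U_r\to T_y$ uniformly in
$y$. So there is $r_0$ such that $U_r^*\Phi U_r$ and $U_r^*\Psi U_r$ take
values in $\cE(H)\cap\cV(T,t)$ for all $r\ge r_0$. Follow
$U_r^*\Phi(y,0)U_r$ from $r=\infty$ to $r=r_0$, then
$U_{r_0}^*\Phi U_{r_0}$, and then $U_{r_0}^*\Psi U_{r_0}$. This is a
homotopy in $\cE(H)\cap\cV(T,t)$ from $y\mapsto T_y$ to a constant. It
gives the required extension.
\end{proof}

We shall combine these sets by a lemma of Weiss \cite[Lemma 2.2]{Wei}: a
Serre microfibration with weakly contractible fibres is a Serre fibration.
It is then also a weak equivalence, so it has the lifting property for all
CW pairs. The projection from an open subset of a product onto a factor is
a Serre microfibration; see also \cite[Section 2]{GRW}. We need only the
following special case.

\begin{theorem}[\cite{Wei}]\label{weiss}
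Let $X_1,X_2$ be metric spaces. Let $\cU\subseteq X_1\times X_2$ be open,
and suppose that $\{x_2:(x_1,x_2)\in\cU\}$ is weakly contractible for every
$x_1\in X_1$. Let $(\Pi,\Pi_0)$ be a CW pair and $\ell:\Pi\to X_1$ a
continuous map. Then every continuous $g:\Pi_0\to X_2$ with
$(\ell(p),g(p))\in\cU$ for all $p$ has a continuous extension to $\Pi$ with
the same property.
\end{theorem}

\begin{theorem}\label{main}
Let $A$ be a closed subset of a metric space $X$, and let $f:A\to\cE(H)$ be
continuous. Then $f$ has a continuous extension $F:X\to\cE(H)$ with
$F(X\setminus A)\subseteq\cS(H)$.
\end{theorem}

\begin{proof}
By Dugundji's theorem \cite{Dug}, $f$ has a continuous extension
$F_0:X\to B(H)$. Put $\delta(x)=\min\{1,\dist(x,A)\}$. Twice below we cover
$X\setminus A$ by open neighbourhoods $V_x$ of its points, each contained
in the ball of radius $\delta(x)/2$ about $x$. We then take a locally
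finite partition of unity $(\phi_i)$ on $X\setminus A$, with $\phi_i$
supported in some $V_{x_i}$. As $\delta$ is $1$-Lipschitz,
\begin{equation}\label{near}
\phi_i(x)>0\quad\Longrightarrow\quad
\delta(x_i)\le2\delta(x)\ \text{ and }\ \dist(x,x_i)\le\delta(x).
\end{equation}

\emph{First step.} For $x\notin A$ let $t_x=\tau(F_0(x))+\delta(x)$. Choose
$V_x$ so that $\tau\circ F_0<t_x$ on it, and put
$t=\sum_i\phi_it_{x_i}$. Then $w=(F_0,t)$ is a continuous map of
$X\setminus A$ into $\cW$. The function $\tau\circ F_0$ is nonnegative,
upper semicontinuous and zero on $A$. So \eqref{near} shows that
$t(x)\to0$ when $x$ tends to a point of $A$.

\smallskip
\emph{Second step.} Give $B(H)\times\R$ the maximum norm. For $x\notin A$
choose $0<r_x<\delta(x)$ such that the ball of radius $2r_x$ about $w(x)$
lies in $\cW$. Take new sets $V_x$ on which $\|w-w(x)\|<r_x$, and a new
partition of unity $(\phi_i)$. Let $\Pi$ be the nerve of the cover by the
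sets $\{\phi_i>0\}$, with the CW topology. By local finiteness, the map
$\kappa:X\setminus A\to\Pi$ with barycentric coordinates $\phi_i$ is
continuous.

Let $\ell:\Pi\to B(H)\times\R$ be affine on simplices and send the vertex
$i$ to $w(x_i)$. In a given simplex, choose the vertex $i$ with the largest
$r_{x_i}$. The images of all its vertices are at distance less than
$2r_{x_i}$ from $w(x_i)$. Hence $\ell(\Pi)\subseteq\cW$. By \eqref{near},
\[
\|\ell(\kappa(x))-w(x)\|\le2\delta(x).
\]

\emph{Third step.} By Lemma \ref{open} and Proposition \ref{fibre}, Theorem
\ref{weiss} applies to
\[
\cU=\{((T,t),S)\in\cW\times\cS(H):S\in\cV(T,t)\},
\]
with $\Pi_0=\emptyset$. We get a continuous $g:\Pi\to\cS(H)$ with
$g(p)\in\cV(\ell(p))$ for all $p$. Define $F=g\circ\kappa$ on
$X\setminus A$ and $F=f$ on $A$. For $x\notin A$,
\[
\|F(x)-F_0(x)\|\le t(x)+4\delta(x).
\]
The right side tends to zero when $x$ tends to a point of $A$. So $F$ is
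continuous.
\end{proof}

\begin{corollary}\label{AR}
Every set $\mathcal C$ with $\cS(H)\subseteq\mathcal C\subseteq\cE(H)$ is
an absolute retract for metric spaces. Hence it is contractible and locally
contractible. This applies to the sets of hypercyclic, weakly mixing,
mixing, chaotic and frequently hypercyclic operators on $H$, and to their
intersections.
\end{corollary}

\begin{proof}
If $\mathcal C$ is embedded as a closed subset of a metric space, Theorem
\ref{main} extends the identity map of $\mathcal C$ to a retraction.
Absolute retracts are contractible and locally contractible \cite{Hu}.
\end{proof}

In fact one homotopy contracts all these sets at once. Fix $S_0\in\cS(H)$,
and apply Theorem \ref{main} with $X=\cE(H)\times[0,1]$ and
$A=\cE(H)\times\{0,1\}$. We obtain a continuous map $h$ with $h(T,0)=T$,
$h(T,1)=S_0$ and $h(T,s)\in\cS(H)$ for every $s>0$.

\section{Common hypercyclic vectors and other spaces}

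A path of hypercyclic operators need not have a common hypercyclic vector
\cite{CS1}. We show that a small conjugation always repairs this, on any
Banach space. We use the theorem of Herrero, Bourdon and B\`es: a
hypercyclic operator, real or complex, has a dense linear subspace whose
nonzero vectors are all hypercyclic; see \cite[Chapter 1]{BM}.

\begin{proposition}\label{conj}
Let $Y$ be a separable Banach space, $(T_s)_{0\le s\le1}$ a continuous path
in $HC(Y)$, and $0<\varepsilon<1$. There is a continuous path $(W_s)$ in
$B(Y)$, with $W_0=W_1=I$ and $\|W_s-I\|<\varepsilon$, such that the
operators $W_s^{-1}T_sW_s$ have a dense $G_\delta$ set of common
hypercyclic vectors.
\end{proposition}

\begin{proof}
The hypercyclic vectors of a hypercyclic operator form a dense $G_\delta$
set. So there is a dense sequence $(v_k)$ of vectors hypercyclic for both
$T_0$ and $T_1$. Let $(V_l)$ be a countable base of nonempty open subsets
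of $Y$. The paths $W$ with $W_0=W_1=I$ and $\max_s\|W_s-I\|<\varepsilon$
form a Baire space $\mathfrak B$ in the uniform norm. Put
\[
\mathfrak B_{k,l}=\{W\in\mathfrak B:\text{for each $s$ there is $n$ with }
T_s^nW_sv_k\in V_l\}.
\]
This set is open, because $[0,1]$ is compact.

To prove that it is dense, fix $W\in\mathfrak B$ and
$0<\delta<\min_s\|W_sv_k\|$. Consider the open set
\[
\cU=\{(s,u)\in[0,1]\times Y:\|u-W_sv_k\|<\delta,\
T_s^nu\in V_l\text{ for some }n\}.
\]
Fix $s$, and take a dense subspace whose nonzero vectors are hypercyclic
for $T_s$. Its intersection with the open ball of radius $\delta$ about
$W_sv_k$ is a nonempty convex set. This set is contained in the slice of
$\cU$ over $s$ and is dense in it. By a partition of unity, any map of a
sphere into the slice can be uniformly approximated by maps into the convex
set. As the slice is open, close approximations are linearly homotopic to
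the given map within the slice. So the slice is weakly contractible.

By Theorem \ref{weiss} there is a continuous path $(u_s)$ with
$(s,u_s)\in\cU$ and $u_0=u_1=v_k$. Take $\psi\in Y^*$ with $\psi(v_k)=1$,
and put
\[
W'_s=W_s+\psi(\cdot)\,(u_s-W_sv_k).
\]
Then $\|W'_s-W_s\|\le\delta\|\psi\|$ and $W'_sv_k=u_s$. So
$W'\in\mathfrak B_{k,l}$ when $\delta$ is small, and density follows.

Now choose $W\in\bigcap_{k,l}\mathfrak B_{k,l}$. Each $W_sv_k$ is
hypercyclic for $T_s$, so each $v_k$ is hypercyclic for all the operators
$W_s^{-1}T_sW_s$. Their set of common hypercyclic vectors is
\[
\bigcap_l\{v:\text{for each $s$ there is $n$ with }
W_s^{-1}T_s^nW_sv\in V_l\},
\]
and by compactness each set in this intersection is open.
\end{proof}

\begin{theorem}\label{path}
Any $T_0,T_1\in HC(H)$ are joined by a norm continuous path
$(T_s)_{0\le s\le1}$ with a dense $G_\delta$ set of common hypercyclic
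vectors, such that $T_s\in\cS(H)$ for $0<s<1$. In particular, these
intermediate operators are mixing, chaotic and frequently hypercyclic.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $X=[0,1]$ and $A=\{0,1\}$, and then
Proposition \ref{conj}. The set $\cS(H)$ is invariant under similarity.
\end{proof}

The last example shows that Corollary \ref{AR} depends on the space.

\begin{example}
Let $Y$ be the real separable space of Argyros and Haydon \cite{AH}, on
which every operator is a scalar plus a compact operator. Let $Y_\C$ be its
complexification. Then $HC(Y)$ is disconnected, and $HC(Y_\C)$ contains a
loop which is not contractible in $HC(Y_\C)$.
\end{example}

\begin{proof}
On either space, each operator $T$ is a compact perturbation of a unique
scalar $\chi(T)$, and $\chi$ is linear and continuous. Suppose that
$|\chi(T)|\ne1$. Choose a closed disc about $\chi(T)$ which misses
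$\partial\D$ and whose boundary misses $\sigma(T)$. Its Riesz idempotent is
nonzero, and is real in the real case. On the range of this idempotent,
either all orbits tend to zero or all nonzero orbits tend to infinity. So
$T$ is not hypercyclic. Thus $|\chi|=1$ on the hypercyclic operators.

Both spaces carry a hypercyclic operator $T$, by the theorem of Ansari and
Bernal-Gonz\'alez. In the real case $-T$ is hypercyclic, by Ansari's
theorem on powers. In the complex case every $e^{i\theta}T$ is hypercyclic,
by the theorem of Le\'on-Saavedra and M\"uller. For these three results see
\cite[Chapters 2 and 3]{BM}. Hence $\chi$ maps $HC(Y)$ onto $\{-1,1\}$, and
it maps the loop $e^{i\theta}T$ in $HC(Y_\C)$ to a loop of degree one in
$\partial\D$.
\end{proof}

We do not know whether $HC(Y)$ is path connected for every complex
separable Banach space $Y$ of infinite dimension. By Proposition
\ref{conj}, on any given space the two parts of the Question have the same
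answer.

\end{document}
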